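# Anomalous scaling and helicity in models of passively advected vector fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve exactly the stationary pair correlation equation of the three dimensional passive vector model with pressure, for a Kraichnan velocity of arbitrary helicity and a zero charge forcing of arbitrary anisotropy. An explicit $2\times2$ matrix determines whether a steady state exists and gives its leading exponents at small and large scales. The exponents vary continuously with the helicity, and the anisotropic sectors are subleading at both ends. For the linearized Navier-Stokes equation we prove that helicity is stabilizing, opposite to its effect in magnetohydrodynamics. It weakens the small scale anomaly and creates steady states that are absent in a mirror symmetric flow. We also prove that no helicity yields a steady state of this equation when the roughness exponent is $1/2$ or larger.

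## I. Introduction

Passive advection by a Gaussian velocity that is white in time is one of the few settings in which the anomalous exponents of turbulence can be calculated [1]. For vector fields the anomaly appears already in the pair correlation function. We study the model of [2],

$$\dot u_i-\nu\Delta u_i+\mathbf v\cdot\nabla u_i-a\,\mathbf u\cdot\nabla v_i+\nabla_iP=F_i ,\tag{1}$$

in which all vector fields are divergence free. The values $a=1,0,-1$ give magnetohydrodynamics (MHD), the linear pressure model and the linearized Navier-Stokes equation (LNS).

For a mirror symmetric velocity much is known. The MHD exponents were found in [3, 4], a rigorous treatment of that case is given in [5], and general $a$ was studied in [2, 6]. The closest work to ours is that of Arponen [7], who solved the anisotropically forced pair equation by a Mellin transform, assuming a steady state and restricting to even parity and axial symmetry. In [8] he located the loss of the three dimensional LNS steady state at the roughness exponent $\xi\approx0.345$, leaving open whether it reappears at larger $\xi$.

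In three dimensions an isotropic, incompressible, scale invariant ensemble has one further parameter, its relative helicity $\rho$. For MHD, where the pressure drops out, the helical pair equations are local and helicity is known to be destabilizing [9–11]. Its effect on the magnetic exponents has also been computed to two loops [12]. For helical models with pressure we know only of perturbative results, such as [13].

Here we solve the problem for all $\rho$, in every angular sector and without assuming a steady state. The general result is Theorem 1. Its main application is Theorem 2, on the LNS equation, which shows that both leading exponents are strictly monotone in the helicity and that the threshold of [8] is not universal. For example, at $\xi=2/5$ a strongly helical flow has a steady state and a nonhelical flow has none. For $\xi\ge1/2$, which includes the value $2/3$ discussed in [7], no ensemble in the family has one.

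Section II introduces the equation and section III solves it. Sections IV–VI treat the three special models, and section VII treats other values of $a$. The longer computations are in the appendices.

## II. Preliminaries and the equation

### A. Helical Kraichnan model

For a unit vector $\mathbf b\perp\mathbf k$ and $\sigma=\pm$, define the helical modes

$$\mathbf e_\sigma(\mathbf k)=(\mathbf b\times\hat{\mathbf k}+i\sigma\mathbf b)/\sqrt2 .$$

The choice of $\mathbf b$ affects only their phases. The velocity is Gaussian and white in time, with spectral tensor

$$\sum_{\eta=\pm}D_\eta(p)\,\mathbf e_\eta\mathbf e_\eta^\dagger,\qquad D_\eta(p)=D_0(1+\rho\eta)\,p^{-3-\xi},\qquad 0<\xi<2 .\tag{2}$$

A reflection reverses $\rho$, so we take $0\le\rho\le1$. We fix the unit of time by $D_0=64\pi^{3/2}/c_\xi$, where $c_\xi=-\Gamma(-\frac\xi2)/\Gamma(\frac{5+\xi}2)$.

Let $\mathbf k=\mathbf q+\mathbf p$ and $\mathbf e=\mathbf e_\eta(\mathbf p)$, and let $\Pi_k$ be the transverse projector. Scattering from $\mathbf q$ to $\mathbf k$ and back is described by

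$$T=\Pi_k[(\mathbf e\cdot\mathbf q)-a\,\mathbf e\,\mathbf p^{\mathrm T}]\Pi_q,\qquad T'=\Pi_q[(\bar{\mathbf e}\cdot\mathbf q)+a\,\bar{\mathbf e}\,\mathbf p^{\mathrm T}]\Pi_k .$$

On transverse matrix functions $\varphi$ define the operator $\mathcal K$ by

$$q^{2-\xi}\mathcal K\varphi(\mathbf q)=\sum_\eta\int\!\frac{d^3p}{(2\pi)^3}D_\eta\Big[T^\dagger\varphi(\mathbf k)T-\tfrac12\varphi(\mathbf q)T'T-\tfrac12(T'T)^\dagger\varphi(\mathbf q)\Big].\tag{3}$$

We call the first term the gain and the other two the loss. As in [7], the infrared cutoff is removed in the equation. Appendix A shows that this limit exists.

With an ultraviolet cutoff $p_*$, the loss contains the $\alpha$ effect, a term proportional to

$$a(1+a)\rho\;q\,p_*^{1-\xi}/(1-\xi).\tag{4}$$

It is absent for the LNS equation, and for $\xi>1$ it vanishes as $p_*\to\infty$. When $a(1+a)\rho\ne0$ and $\xi<1$ we subtract it, which amounts to cancelling the mean $\alpha$ effect by a term proportional to $\nabla\times\mathbf u$ in (1). The point $\xi=1$ is excluded when $a(1+a)\rho\neq0$. The resulting $\mathcal K$ commutes with dilations and proper rotations.

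### B. The forcing and the steady state

The forcing is white in time, with a nonzero transverse spectral tensor $\widehat C\ge0$. We assume zero charge in the form

$$|\partial^\alpha\widehat C(\mathbf k)|\le C_{\alpha,j}\,k^{2-|\alpha|}(1+k)^{-j}\quad\text{for all }\alpha,j .$$

No rotation or reflection symmetry is imposed.

A *steady state* is a transverse spectral tensor $\widehat G\ge0$ such that $\int(1+k)^{-3-\xi}\operatorname{tr}\widehat G\,d^3k<\infty$ and

$$\int\operatorname{tr}\big[\widehat G\,(k^{2-\xi}\mathcal K\varphi-2\nu k^2\varphi)+\widehat C\varphi\big]d^3k=0\tag{5}$$

for all smooth $\varphi$ of compact support in $\mathbb R^3\setminus\{0\}$. This is the stationary pair equation, derived in appendix A. The integrability condition makes its gain term finite.

### C. Decomposition in helical modes

Following Waleffe [14], we take $\mathbf b$ normal to the triad $\mathbf k,\mathbf p,\mathbf q$. Then

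$$\mathbf e_\eta(\mathbf p)\cdot\mathbf q=\frac{\mathbf b\cdot(\mathbf p\times\mathbf q)}{\sqrt2\,p},\qquad \mathbf e_\sigma(\mathbf k)^\dagger\mathbf e_\tau(\mathbf q)=\frac{\cos\theta+\sigma\tau}2,$$

where $\theta$ is the angle between $\mathbf k$ and $\mathbf q$. These identities and their permutations give

$$\mathbf e_\sigma^\dagger T\mathbf e_\tau=\frac{\mathbf b\cdot(\mathbf p\times\mathbf q)}{4\sqrt2\,kpq}N_{\sigma\tau},$$

$$N_{\sigma\tau}=n+2\sigma k(\tau q+a\eta p),\qquad n=(1+a)k^2+(1-a)(q^2-p^2).\tag{6}$$

The element $\mathbf e_\tau^\dagger T'\mathbf e_\sigma$ has the same prefactor, with $N'_{\sigma\tau}$ and $n'$ obtained by exchanging $(\sigma,k)$ and $(\tau,q)$. After integration over the azimuth, the loss is diagonal in this basis.

### D. Mellin transformed equation

Set $q=1$ and write

$$\langle X\rangle=\frac1{\pi^{3/2}c_\xi}\int d^3p\,\frac{|\mathbf p\times\mathbf q|^2}{k^2p^{5+\xi}}\,X .$$

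The sector of angular momentum $l$ is spanned by the functions $\varphi_{\sigma\sigma'}=k^sy_{\sigma\sigma'}D^l_{m,\sigma'-\sigma}(R)$. Here $D^l$ is the Wigner matrix and $R$ is the frame $(\mathbf b\times\hat{\mathbf k},\mathbf b,\hat{\mathbf k})$.

The frames at $\mathbf k$ and $\mathbf q$ differ by a rotation through $\theta$ about $\mathbf b$. The composition rule for $D^l$ and the azimuthal integration therefore show that $\mathcal K$ acts on $y$ by

$$M^l_{\tau\tau',\sigma\sigma'}(s)=\sum_\eta\frac{1+\rho\eta}4\Big\langle k^sN_{\sigma\tau}N_{\sigma'\tau'}\,d^l_{\tau'-\tau,\sigma'-\sigma}(\theta)-\frac{\delta_{\sigma\tau}\delta_{\sigma'\tau'}}2\sum_\varsigma\big(N_{\varsigma\tau}N'_{\varsigma\tau}+N_{\varsigma\tau'}N'_{\varsigma\tau'}\big)\Big\rangle .\tag{7}$$

The matrix is $2\times2$ for $l\le1$ and $4\times4$ otherwise. The functions $d^l$ occurring here are polynomials in $\cos\theta=(1+k^2-p^2)/2k$. Every entry is thus a finite sum of the gamma function ratios (B1).

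Since $N=O(k)$ at small $k$ and $N=O(k^2)$ at large $k$, the matrices are analytic for

$$\operatorname{Re}s\in I=(-5,\xi-2).$$

The corresponding exponent in position space is $z=s+2-\xi$, with $-3-\xi<\operatorname{Re}z<0$.

## III. The solution

Throughout this section $a\ne0$.

### A. Isotropic sector

For $l=0$ write $y_{\sigma\sigma}=y_0+\sigma y_1$. Appendix B shows that $M^0$ acts on $(y_0,y_1)$ as

$$\begin{pmatrix}m_{00}&\rho\,m_{01}\\ \rho\,m_{10}&m_{11}\end{pmatrix},$$

with

$$\begin{aligned}
m_{00}&=2(1-a)(4+a-a\xi)\lambda_0-Q\,U_0W_0,\\
m_{11}&=2(1-a)(4+a-a\xi)\lambda_0+4(z-1+a\xi)\,U_1W_1,\\
m_{01}&=-4a\kappa\,[(z+a\xi-a)\,U_1W_0+(1-a)\lambda_1],\\
m_{10}&=-4a\kappa\,[s\,U_0W_1+(1-a)\lambda_1].
\end{aligned}\tag{8}$$

Here, for $j=0,1$,

$$U_j=\frac{\Gamma(\frac{5+j+s}2)}{\Gamma(\frac{2-j-s}2)},\qquad W_j=\frac{\Gamma(\frac{j-z}2)}{\Gamma(\frac{5-j+z}2)},\qquad \lambda_j=\frac{\Gamma(\frac52)\Gamma(\frac{2-j+\xi}2)}{\Gamma(\frac{7-j-\xi}2)},$$

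and

$$\kappa=\frac{(1+\xi)(3+\xi)}{2(2+\xi)}\tan\frac{\pi\xi}2,$$

$$Q=s\big[z^2+(3+a\xi)z+\xi(a^2+a^2\xi+4a-2)\big]-2(1-a)^2\xi(2-\xi).$$

Values at $\xi=1$ are understood as limits. The entry $m_{00}$ agrees with the nonhelical function in eq. (19) of [8].

In the helical basis the off-diagonal entries of $M^0(s)$ are positive for $s\in I$. Its largest eigenvalue

$$\mu(s)=\frac{m_{00}+m_{11}}2+\sqrt{\frac{(m_{00}-m_{11})^2}4+\rho^2m_{01}m_{10}}\tag{9}$$

is therefore real and simple, and $m_{00}>m_{11}$. The right and left eigenvectors $f_\sigma$ and $g_\sigma$ are positive. We normalize them by $\sum g_\sigma=\sum f_\sigma g_\sigma=1$ and regard them as diagonal matrices.

The function $\mu$ is convex. To see this, restrict (3) to $p>\epsilon q$ and call the result $\mathcal K_\epsilon$. After adding a large multiple of the identity, the entries of its matrix are log-convex in $s$. By Kingman's theorem [15], the largest eigenvalue of such a matrix is log-convex, hence convex. Now subtract the constant and let $\epsilon\to0$.

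Moreover $\mu\to+\infty$ at both ends of $I$. For $\sigma=\tau=\eta=+$ we have $N\simeq4ak^2$ at large $k$ and $N\simeq2k[1+a+(1-a)\cos\theta]$ at small $k$, so a diagonal entry diverges. Since $\mu$ is analytic, it has exactly two zeros $s_-<s_+$, both simple, whenever its minimum is negative.

**Theorem 1.** *(i) If $\min_I\mu>0$, there is no steady state for any $\nu\ge0$.*

*(ii) If $\min_I\mu<0$, then*

$$\widehat G(\mathbf k)=-\int\frac{ds}{2\pi i}\,k^{\xi-5-s}\,[M(s)^{\mathrm T}]^{-1}\bar c(s),\qquad \bar c(s)=\int_0^\infty k^{s+2}\widehat C(k\hat{\mathbf k})\,dk,\tag{10}$$

*is a steady state at $\nu=0$. Here $M=\bigoplus_lM^l$, the transpose refers to the pairing $\int_{S^2}\operatorname{tr}(XY)$, and the contour is a vertical line in $s_-<\operatorname{Re}s<s_+$. For each $\nu>0$ there is a steady state $\widehat G_\nu\le\widehat G$, and $\widehat G_\nu\to\widehat G$ locally in $L^1$ as $\nu\to0$.*

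*(iii) In case (ii), put $z_\pm=s_\pm+2-\xi$. There is $\delta>0$, independent of the forcing, such that*

$$\widehat G_{ij}=\tfrac12A_\pm k^{-3-z_\pm}\big[\delta_{ij}-\hat k_i\hat k_j-ih_\pm\epsilon_{ijl}\hat k_l+O(k^{\mp\delta})\big],\tag{11}$$

*with the upper sign for $k\to\infty$ and the lower sign for $k\to0$. The coefficients, evaluated at $s=s_\pm$, are*

$$A_\pm=\frac{\int k^{s}\operatorname{tr}(f\widehat C)\,d^3k}{4\pi|\mu'(s)|}>0,\qquad h_\pm=-\rho\,\frac{m_{01}}{m_{11}} .\tag{12}$$

Thus the leading amplitudes never vanish, and the relative helicities $h_\pm$ of the advected field do not depend on the forcing. Appendix C proves (i), the positivity of (10) and the statement about $\nu>0$. The rest is proved in the next two subsections.

### B. Anisotropic sectors

We need to exclude zeros of $\det M^l$, real or complex, uniformly in $l$. For $s\in I$ and $X(\mathbf k)=k^{i\omega}X(\hat{\mathbf k})$ with real $\omega$, define

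$$LX=q^{-s}f^{-1/2}\,\mathcal K(k^sf^{1/2}Xf^{1/2})\,f^{-1/2}-\mu X,\qquad (X,Y)=\int_{S^2}\operatorname{tr}(fg\,X^\dagger Y).$$

On sector $l$ the operator $L+\mu$ is similar to $M^l(s+i\omega)$. The eigenvector equations give $L1=0$, and also $(1,LY)=0$ for every $Y$ of degree zero.

At $q=1$ the gain of $L$ is the integral of $V^\dagger X(\mathbf k)V$, where $V=D_\eta^{1/2}k^{s/2}f^{1/2}Tf^{-1/2}$. The rest of $L$ is an anticommutator. It cancels in the combination

$$L(X^\dagger X)-X^\dagger LX-(LX)^\dagger X+X^\dagger(L1)X,$$

which is Lindblad's dissipation function [16]. Pairing this combination with $1$ gives

$$-2\operatorname{Re}(X,LX)=\sum_\eta\int_{S^2}\int\!\frac{d^3p}{(2\pi)^3}\operatorname{tr}(fg\,E^\dagger E),\qquad E=X(\mathbf k)V-VX(\mathbf q).\tag{13}$$

*The right side vanishes only if $X$ is a constant multiple of the identity.* Suppose $E=0$ for $\eta=+$, and put $Z=f^{-1/2}Xf^{1/2}$. Then $Z(\mathbf k)N=NZ(\mathbf q)$, and by continuity this also holds for collinear triads $\mathbf k=t\mathbf q$, $t>0$. For these triads (6) gives

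$$\frac N{4kq}=1+a(t-1)J_\pm,\qquad J_+=\begin{pmatrix}1&1\\0&0\end{pmatrix},\quad J_-=\begin{pmatrix}0&0\\1&1\end{pmatrix},$$

where $\pm$ is the sign of $t-1$. Hence

$$t^{i\omega}Z(\mathbf q)\,[1+a(t-1)J_\pm]=[1+a(t-1)J_\pm]\,Z(\mathbf q).$$

If $Z(\mathbf q)\ne0$, then $t^{i\omega}$ is a rational function on an interval, so $\omega=0$. It follows that $Z(\mathbf q)$ commutes with both $J_\pm$ and is a scalar. The relation for general triads shows that this scalar is constant.

*The bound is uniform.* Keep only the region $2<k<3$ in (13) and expand the square. The two diagonal terms add up to at least $c\|X\|^2$, with $c>0$. The cross term is an integral operator on $S^2$ with a bounded kernel. It is compact, so its norm on sector $l$ tends to zero as $l\to\infty$. Its Hilbert-Schmidt norm tends to zero as $|\omega|\to\infty$, by the Riemann-Lebesgue lemma in $\ln k$. These limits are uniform for $s$ in compact subsets of $I$.

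Only finitely many $l$ and a bounded range of $\omega$ remain, and there strict positivity and continuity suffice. We conclude that

$$\operatorname{Re}(X,LX)\le-c'\|X\|^2\qquad\text{if }l\ge1\text{ or }|\omega|\ge1 ,\tag{14}$$

with $c'>0$. For these $l$ and $\omega$, the matrices $M^l(s+i\omega)^{-1}$ are therefore uniformly bounded on a strip $s_--\delta\le s\le s_++\delta$.

For $l=0$ and $s_-\le s\le s_+$, eq. (13) shows that the only singular points are $s_\pm$. The zeros of $\det M^0$ are isolated, so this remains true on the wider strip after decreasing $\delta$.

### C. Small and large scales

The function $\bar c(s)$ is analytic for $\operatorname{Re}s>-5$ and decays faster than any power of $l+|\operatorname{Im}s|$. By the bound just proved, (10) converges together with all its derivatives. It solves (5) at $\nu=0$ by Parseval's formula.

Near $s_\pm$ the singular part of $(M^0)^{-1}$ is $f\otimes g/[\mu'(s_\pm)(s-s_\pm)]$. Moving the contour to $\operatorname{Re}s=s_\pm\pm\delta$ gives the term $A_\pm k^{-3-z_\pm}g$, where

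$$g_{ij}=\tfrac12\big(\delta_{ij}-\hat k_i\hat k_j-ih\,\epsilon_{ijl}\hat k_l\big),\qquad h=g_+-g_- .$$

The left eigenvector equation reads $\rho m_{01}+hm_{11}=0$. Here $m_{11}<0$, because $m_{11}<m_{00}$ and the trace is negative. This proves (11) and (12).

The derivatives of order $j$ of the remainder are $O(k^{-3-z_\pm\mp\delta-j})$ for all $k$. A dyadic decomposition shows that its Fourier transform is $O(r^{z_\pm\pm\delta})$. The pair correlation function therefore scales as $r^{z_+}$ at small $r$ and as $r^{z_-}$ at large $r$. In both limits its leading term is isotropic, with symmetric part proportional to $(z_\pm+2)\delta_{ij}-z_\pm\hat r_i\hat r_j$.

## IV. Magnetohydrodynamic turbulence

Let $a=1$ and $\xi<1$, with the term (4) subtracted. The determinant factorizes:

$$\det M^0=-4s(s+1)\,U_0U_1W_0W_1\,\big[z^2+(3+\xi)z+\xi(3+\xi)+4\rho^2\kappa^2\big].$$

The factor in front of the bracket is negative on $I$. Where the bracket is negative, so are $m_{00}$ and $m_{11}$. Thus $\mu$ has the sign of the bracket, and

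$$z_\pm=-\frac{3+\xi}2\pm\frac12\sqrt{3(1-\xi)(3+\xi)-16\rho^2\kappa^2}.\tag{15}$$

A steady state exists when the radicand is positive and does not exist when it is negative. At $\rho=0$ we recover [3]. The shift $4\rho^2\kappa^2$ also follows by inserting power laws in Subramanian's local stationary equation [10], which gives an independent check on the helical entries of (8).

## V. Linear pressure model

For $a=0$ the velocity polarization enters (3) only through $|\mathbf e_\eta\cdot\mathbf q|^2$, which does not depend on $\eta$. Helicity therefore has no effect on the pair correlation function in any sector.

In this case $N=O(k)$ at large $k$, so $\mu=m_{00}$ is convex on the larger interval $(-5,\xi)$. By (8) it vanishes at $z=-3$ and $z=2-\xi$, as found in [7], and it is negative between these points.

## VI. Linearized Navier-Stokes equation

For $a=-1$ no subtraction is needed. Appendix D proves the following inequalities on all of $I$:

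$$m_{10}<0<m_{01}\qquad\text{for }0<\xi\le\tfrac12,\tag{16}$$

$$m_{00}>|m_{10}|\qquad\text{for }\tfrac12\le\xi<2.\tag{17}$$

**Theorem 2.** *Let $a=-1$.*

*(i) For $\xi\ge1/2$ there is no steady state, whatever the values of $\rho$ and $\nu$.*

*(ii) For $\xi<1/2$ the function $\mu(s)$ is strictly decreasing in $\rho$. Once $\min\mu<0$, the exponent $z_+$ is strictly increasing in $\rho$ and $z_-$ is strictly decreasing. Both $h_\pm$ are positive when $\rho>0$.*

*(iii) For $\xi\le1/3$ a steady state exists for every $\rho$.*

*(iv) For $\xi=2/5$ there is $\rho_c\in(0,0.93)$ such that a steady state exists for $\rho>\rho_c$ and does not exist for $\rho<\rho_c$.*

*Proof.* (i) The eigenvalue $\mu$ is at least the smaller row sum of $M^0$ in the helical basis. That sum is $m_{00}-\rho|m_{10}|$, which is positive by (17).

(ii) This follows from (9), (12) and (16).

(iii) By (ii) it suffices to show that $m_{00}<0$ at $s=-3$. There $Q=(3+\xi)(2-\xi)$, and the inequality becomes

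$$2\,\Gamma(\tfrac52)^2\,\Gamma(1+\tfrac\xi2)\Gamma(1-\tfrac\xi2)<\Gamma(\tfrac{1+\xi}2)\Gamma(\tfrac{7-\xi}2).$$

The left side increases with $\xi$ and the right side decreases. At $\xi=1/3$ they equal $3\pi^2/8<3.71$ and $56\pi/(27\sqrt3)>3.76$.

(iv) Inserting tabulated gamma values in (8) gives, to three decimals,

$$m_{00}=0.547,\quad 0.483,\quad 0.570\qquad\text{at }s=-3.2,\ -3,\ -2.8 .$$

Convexity then implies $m_{00}>0.39$ on $I$, so $\min\mu>0$ at $\rho=0$. At $s=-3$ the other entries are

$$m_{11}=-3.969,\qquad m_{01}=3.085,\qquad m_{10}=-0.721 .$$

The trace is negative, and the determinant is positive for $\rho\ge0.93$. Hence $\mu(-3)<0$ for such $\rho$. Continuity and (ii) give $\rho_c$. ∎

The inequalities in (iv) are strict, so the same transition occurs on an open interval of $\xi$. Whenever it occurs, the critical helicity is given by

$$\rho_c^2=\inf\Big\{\frac{m_{00}m_{11}}{m_{01}m_{10}}\;:\;s\in I,\ m_{00}+m_{11}<0\Big\}.\tag{18}$$

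## VII. The effect of varying the parameter $a$

Put $\beta=a^2+3a+6$ and let $\xi\to0$ with $z/\xi$ fixed. Equation (8) gives

$$m_{11}\to-\frac{4\beta}5,\qquad m_{00}\to-\frac{4\beta}5-\frac{8a^2\xi}z,\qquad m_{01}\to-\frac{8a^2\xi}z,\qquad \frac{m_{10}}\xi\to\frac{3\pi^2}{16}a(5+3a).$$

The implicit function theorem yields the known first order exponent $z_+\simeq-10a^2\xi/\beta$ [2], together with the helical correction

$$z_+(\rho)-z_+(0)=-\frac{75\pi^2}{32}\,\frac{a^3(5+3a)}{\beta^2}\,\rho^2\xi^2+O(\xi^3).\tag{19}$$

At this order helicity weakens the anomaly exactly when $-5/3<a<0$. The coefficient of $\rho^2\xi^2$ is $75\pi^2/256$ for LNS. For MHD it is $-3\pi^2/16$, in agreement with (15).

A different effect appears near $\xi=1$ when $a(1+a)\rho\ne0$. To bound a diagonal entry of $M^0$ from below, discard the gain from $p>1/2$. What remains is bounded uniformly in $s\in I$, except for the loss. The loss has the pole in $\xi-1$ associated with (4), with opposite signs for the two helicities. Thus $\min\mu\to+\infty$ as $\xi\to1$.

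On the other hand, section V and continuity give $\min\mu<0$ at $\xi=3/2$ for small $a\ne0$. For such $a$ and any $\rho>0$, the steady state is therefore lost as $\xi$ *decreases* towards $1$. No subtraction is involved in this range.

## VIII. Conclusion

We have extended the exact pair correlation function of the passive vector model to velocities of arbitrary helicity. Whenever $\min\mu<0$, the anisotropy and the helicity of the forcing are forgotten at both small and large scales. The helicity of the velocity persists and changes the leading exponents.

In MHD helicity moves the two exponents together and destroys the steady state. In the linear pressure model it has no effect. In the linearized Navier-Stokes equation it moves them apart and sustains a steady state beyond the nonhelical threshold, though never up to $\xi=1/2$. The absence of a steady state at $\xi=2/3$ is therefore not an artifact of mirror symmetry.

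All statements concern the stationary pair equation with the infrared cutoff removed. We have not treated the approach to the steady state in time or the marginal case $\min\mu=0$, and we have not proved that $\rho_c$ is monotone in $\xi$.

## Appendix A: Equation of motion for the pair correlation function

Read (1) in the Stratonovich sense, with cutoffs on $p$. A velocity mode $\mathbf e_\eta(\mathbf p)$ sends $\hat{\mathbf u}(\mathbf q)$ to $-iT\hat{\mathbf u}(\mathbf q)$ at $\mathbf k$, and the conjugate mode acts back by $-iT'$. The Itô correction is therefore $-\frac12\sum_\eta\int D_\eta T'T\,\hat{\mathbf u}\,d^3p/(2\pi)^3$. The quadratic variation contributes $D_\eta T\widehat G(\mathbf q)T^\dagger$ at $\mathbf k$. It follows that $\partial_t\int\operatorname{tr}(\widehat G\varphi)\,d^3k$ equals the left side of (5).

For small $p$ we have $\Pi_q\Pi_k\Pi_q=\Pi_q+O(p^2)$. For Hermitian $\varphi$ the bracket in (3) is then

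$$\Pi_q\Big\{|\mathbf e\cdot\mathbf q|^2\,\mathbf p\cdot\nabla\varphi-a\big(\varphi\operatorname{Re}[(\bar{\mathbf e}\cdot\mathbf q)\mathbf e]\,\mathbf p^{\mathrm T}+\text{h.c.}\big)\Big\}\Pi_q+O(p^2).$$

Since $\operatorname{Re}(\mathbf e\mathbf e^\dagger)=\Pi_p/2$, the explicit term is odd in $\mathbf p$ and has zero angular average. Thus the infrared limit exists, and $\mathcal K_\epsilon\varphi-\mathcal K\varphi=O(\epsilon^{2-\xi})$ with a constant controlled by the local $C^2$ norm of $\varphi$.

At $q=1$ the integrand of the loss is

$$\sum_{\eta,\sigma}\frac{1+\rho\eta}4N_{\sigma\tau}N'_{\sigma\tau}=nn'+4k^2+2a\rho\tau\,p\,(n+2k^2).\tag{A1}$$

Divide by $k^2$ and average over directions with the weight $|\mathbf p\times\mathbf q|^2$. For large $p$ the result is $4a(1+a)\rho\tau p+O(1)$. Integration against $p^{-1-\xi}dp$ shows that (4) is the only possible divergence.

## Appendix B: Components of the matrix $M$

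For axially symmetric integrands, $\pi|\mathbf p\times\mathbf q|^2d^3p$ is the Lebesgue measure on $\mathbb R^5$. The standard convolution formula for two powers gives $\langle k^ip^j\rangle=B(i,j)/c_\xi$, where

$$B(i,j)=\frac{\Gamma(\frac{3+i}2)\,\Gamma(\frac{j-\xi}2)\,\Gamma(\frac{2+\xi-i-j}2)}{\Gamma(\frac{2-i}2)\,\Gamma(\frac{5+\xi-j}2)\,\Gamma(\frac{3+i+j-\xi}2)} .\tag{B1}$$

For generic exponents outside the domain of convergence, (B1) is the finite part of the integral. The power divergences cancel in (7), apart from (4), so (B1) may be applied term by term. With $t=i+j-\xi$, it satisfies

$$\frac{B(i+2,j)}{B(i,j)}=\frac{i(i+3)}{t(t+3)},\qquad \frac{B(i,j+2)}{B(i,j)}=\frac{(j-\xi)(j-3-\xi)}{t(t+3)} .$$

At $q=1$,

$$N_{\sigma\tau}^2=n^2+4k^2+4a^2k^2p^2+4\sigma\tau\,nk+4a\sigma\eta\,nkp+8a\tau\eta\,k^2p .$$

Summing over $\sigma$ and $\eta$ and using the recurrences, we find the gain parts of $m_{00},m_{11},m_{01},m_{10}$, in that order:

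$$\begin{aligned}
c_\xi\langle k^s(n^2+4k^2+4a^2k^2p^2)\rangle&=\frac{8(s+3)\,Q\,B(s,0)}{(z-2)z(z+1)(z+3)},\\
c_\xi\langle4k^{s+1}n\rangle&=\frac{8(s+4)(z-1+a\xi)\,B(s+1,0)}{(z-1)(z+2)},\\
c_\xi\langle4ak^{s+1}pn\rangle&=\frac{8a(s+4)(z+a\xi-a)\,B(s+1,1)}{z(z+3)},\\
c_\xi\langle8ak^{s+2}p\rangle&=8aB(s+2,1).
\end{aligned}$$

Since $B(2,j)=B(4,j)=0$, the two parts of the loss (A1) are

$$c_\xi\langle nn'+4k^2\rangle=-\frac{12(1-a)(4+a-a\xi)}{(3+\xi)(5-\xi)}B(0,2),\qquad c_\xi\langle2ap(n+2k^2)\rangle=\frac{12a(1-a)}{4-\xi}B(0,1).$$

The first is subtracted from $m_{00}$ and $m_{11}$, and the second from $m_{01}$ and $m_{10}$. The identities $\Gamma(x+1)=x\Gamma(x)$ and $\kappa c_\xi=\Gamma(\frac{1-\xi}2)/\Gamma(2+\frac\xi2)$ now give (8).

## Appendix C: Existence and nonexistence of the steady state

### 1. Positivity and vanishing viscosity

Fix $s\in(s_-,s_+)$, and let $\mathcal H$ be the space of transverse matrix functions with $\int|\varphi|^2k^{-2s-3}d^3k<\infty$. The operator $\mathcal K_\epsilon$ is bounded on $\mathcal H$ by Young's inequality.

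Identity (13) holds for $\mathcal K_\epsilon$ with its own $\mu_\epsilon,f_\epsilon,g_\epsilon$, which converge to $\mu,f,g$. Multiplication by $-2\nu k^\xi$ is dissipative in the same inner product. By Plancherel's theorem, the semigroup of $\mathcal K_\epsilon-2\nu k^\xi$ therefore has norm at most $Ce^{\mu_\epsilon t}$. Hence

$$H_{\epsilon,\nu}=\int_0^\infty e^{t(\mathcal K_\epsilon^{\mathrm T}-2\nu k^\xi)}\,\widehat C\,dt$$

is bounded in the dual space $\mathcal H'$, uniformly in $\nu$ and small $\epsilon$. It solves $(2\nu k^\xi-\mathcal K_\epsilon^{\mathrm T})H_{\epsilon,\nu}=\widehat C$.

The gain and the semigroup generated by the loss both preserve positive matrices. Expanding in powers of the gain gives $0\le H_{\epsilon,\nu}\le H_{\epsilon,0}$.

As $\epsilon\to0$, dominated convergence of the Mellin transforms gives $H_{\epsilon,0}\to k^{2-\xi}\widehat G$ in $\mathcal H'$. Thus $\widehat G\ge0$. A weak limit point $k^{2-\xi}\widehat G_\nu$ of $H_{\epsilon,\nu}$ solves (5) and satisfies $0\le\widehat G_\nu\le\widehat G$.

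As $\nu\to0$, every weak limit point solves the inviscid equation in $\mathcal H'$. That solution is unique, because each $M^l$ is invertible on the contour. So $\widehat G_\nu\to\widehat G$ weakly. Since $0\le\widehat G-\widehat G_\nu\le\widehat G$, the convergence also holds locally in $L^1$.

### 2. Nonexistence

Suppose $\mu>0$ on $I$. Let $\mathcal K^R$ be $\mathcal K$ with the gain restricted to $|\ln(k/q)|\le R$. Its isotropic matrix is entire in $s$, with largest eigenvalue $\mu^R(s)$ and positive eigenvector $f^R(s)$. As $R\to\infty$, $\mu^R$ increases to $\mu$ on $I$ and to $+\infty$ elsewhere. By compactness we can fix $R$ such that $\mu^R>0$ on $[-10,0]$.

With $x=\ln k$ and a small $\vartheta>0$, define

$$\varphi=e^{S(x)}f^R(S'(x)),\qquad S'(x)=-5-5\tanh\vartheta x .$$

This function is bounded at $k=0$ and decays as $k^{-10}$. Uniformly in $x$, and in the $C^2$ norm on $|y|\le R$,

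$$e^{-S(x)}\varphi(x+y)=e^{S'(x)y}f^R(S'(x))+O(\vartheta).$$

For small $\vartheta$ it follows that $c\varphi\le\mathcal K^R\varphi\le C\varphi$, with $c>0$.

The remainder $(\mathcal K-\mathcal K^R)\varphi$ is nonnegative. For large $q$, the shell $1<k<2$ alone contributes at least $cq^{-7}$ to it. Indeed, the rate of scattering into this shell is of order $q^{-7}\sin^2\theta\sum_\sigma N_{\sigma\tau}^2$. We have $\sum_\sigma N_{\sigma\tau}^2\ge2n^2$, and $n=2ak^2+2(1-a)kq\cos\theta$ has angular mean square at least $4a^2k^4$.

Consequently $\mathcal K\varphi\ge c(1+k^\xi)\varphi$, with a smaller $c$. Replacing $\varphi(\mathbf k)$ by $\varphi(t\mathbf k)$, where $ct^\xi\ge2\nu$, gives

$$\mathcal K\varphi-2\nu k^\xi\varphi\ge0 .$$

Now test (5) with $\zeta(x/j)\varphi$, where $\zeta$ is a smooth cutoff and $\zeta(x/j)$ increases to $1$. The $\mathcal K^R$ term and the viscous term converge by dominated convergence. The remainder and the forcing term converge monotonically. We obtain $\int\operatorname{tr}(\widehat C\varphi)\,d^3k\le0$, which contradicts $\widehat C\ne0$.

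## Appendix D: Inequalities for the linearized Navier-Stokes equation

Here $a=-1$ and $\psi=\Gamma'/\Gamma$.

### 1. The sign of $m_{10}$

We have $m_{10}=8\kappa(\lambda_1-Y)$, where

$$Y=\frac{\Gamma(\frac{5+s}2)\,\Gamma(\frac{\xi-1-s}2)}{\Gamma(-\frac s2)\,\Gamma(\frac{6+s-\xi}2)} .$$

The dependence on $s$ comes from $-8\langle k^{s+2}p\rangle$, so $m_{10}$ is concave. It is symmetric about $s=\xi/2-3$ and is therefore largest there. With $\varepsilon=(1-\xi)/4$, at that point

$$Y=\frac{\Gamma(\frac54-\varepsilon)^2}{\Gamma(\frac54+\varepsilon)^2},\qquad \lambda_1=\frac{\Gamma(\frac52)\Gamma(1-2\varepsilon)}{\Gamma(\frac52+2\varepsilon)} .$$

Concavity of $\psi$ gives $\varepsilon^{-1}\ln Y\ge-4\psi(5/4)>0.9$. The function $\ln\lambda_1$ is convex on $|\varepsilon|\le1/4$ and vanishes at $0$, so $\varepsilon^{-1}\ln\lambda_1\le4\ln(3\pi/8)<0.66$.

Since $\kappa$ has the sign of $\varepsilon$, we get $m_{10}<0$ for every $\xi\ne1$. By continuity $m_{10}\le0$ at $\xi=1$.

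### 2. The sign of $m_{01}$

Let $\xi\le1/2$, $t=-z$ and $b=1-\xi$. Then $m_{01}=4\kappa(2\lambda_1-H)$, with $H=(t-b)U_1W_0$. Only $t>b$ needs attention.

Using $\psi(x+1)=\psi(x)+1/x$ and $1/x<\psi'(x)<1/(x-\frac12)$, we find

$$\begin{aligned}
\partial_t\ln H&=\frac1{t-b}-\frac1t+\frac12\Big[\psi(\tfrac{5-t}2)-\psi(\tfrac{5-t-b}2)\Big]-\frac12\Big[\psi(\tfrac{2+t+b}2)-\psi(\tfrac{2+t}2)\Big]\\
&>b\Big[\frac1{t^2}+\frac1{2(5-t)}-\frac1{2(1+t)}\Big]>0 .
\end{aligned}$$

In the last bracket the negative term is dominated by the first term for $t\le2$, and by the second for $t\ge2$. Thus $H$ is bounded by its value at $t=3+\xi$:

$$\frac H{2\lambda_1}<\frac{(1+\xi)^2(2-\xi)(4-\xi)}{12}\le\frac1{12}\cdot\frac94\cdot\frac{21}4<1 .$$

This completes the proof of (16).

### 3. Proof of (17)

By part 1 it suffices to show that $m_{00}+m_{10}>0$. Appendix B gives

$$m_{00}+m_{10}=4\big\langle(1-p)^2k^s[(1+p)^2+k^2]+(1-p)[p(1+p)^2-(2+p)k^2]\big\rangle .$$

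For $p=w<1$, the average of $k^m$ over the sphere in $\mathbb R^5$ is

$$\gamma_m(w)={}_2F_1\big(-\tfrac m2,-\tfrac{m+3}2;\tfrac52;w^2\big).$$

For $p=1/w$ the average is $w^{-m}\gamma_m(w)$. Put

$$y=s+3,\qquad \Phi=(1-w)[(1+w)^2\gamma_{y-5}+\gamma_{y-3}],\qquad \chi=(1+w)^2\gamma_{-2}.$$

Splitting the integral at $p=1$ shows that $m_{00}+m_{10}$ is a positive multiple of $\mathcal I=\mathcal I_1+\mathcal I_2-\mathcal I_3$, where

$$\begin{aligned}
\mathcal I_1&=\int_0^1(1-w)\,w^{-1-\xi}\,[\Phi-2+w(\chi-1)]\,dw,\\
\mathcal I_2&=\int_0^1(1-w)\,w^{\xi-y}\,\Phi\,dw,\\
\mathcal I_3&=\int_0^1(1-w)\,w^{\xi-3}\,(\chi-1-2w)\,dw .
\end{aligned}$$

The hypergeometric series gives

$$\gamma_0=\gamma_{-3}=1,\qquad \gamma_{-1}=1-\frac{w^2}5,\qquad \gamma_{-5}=\frac1{1-w^2},\qquad 1-\frac{w^2}4\le\gamma_{-2}\le1-\frac{w^2}5 .$$

The last bounds hold because the nonconstant coefficients of $\gamma_{-2}$ are negative, begin with $-1/5$ and sum to $-1/4$. Hence

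$$0\le\chi-1-2w\le\tfrac45w^2-\tfrac25w^3 .\tag{D1}$$

Write $\Xi=(1+\xi)(2+\xi)$. Then $\Xi\,\mathcal I_3\le\frac25+\frac8{5\xi}$, and $\Xi\ge(2-\xi)(3-\xi)$ for $\xi\ge1/2$.

At $y=0$ we have $\Phi=2$. Termwise differentiation there gives $\partial_y\Phi=-\Theta$, where

$$\Theta=\sum_{j\ge1}\Big(\frac{w^{2j}}j+\frac{2w^{2j+1}}{2j+3}\Big),\qquad w^2\le\Theta\le\frac{w^2(1-w/2)}{1-w}.$$

Both $\Phi$ and $w^{-y}\Phi$ are convex in $y$, so

$$\Phi\ge2-y\Theta,\qquad w^{-y}\Phi\ge2-y(\Theta+2\ln w).\tag{D2}$$

We now consider three ranges of $y$.

*The range $-2<y\le0$.* Put $x=-y$. Then $\Phi\ge2+xw^2$, and

$$\Xi\,\mathcal I\ge2+x+\frac{2\,\Xi}{(1+\xi+x)(2+\xi+x)}-\frac25-\frac8{5\xi}.$$

The right side increases with $\xi$. Set $\xi=1/2$ and bound the fraction, which is convex in $x$, by its tangent at $x=1/2$:

$$\Xi\,\mathcal I\ge x-\frac85+\frac{30}{(3+2x)(5+2x)}\ge\frac{41}{240}-\frac x{24}>0 .$$

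*The range $0\le y\le1$.* Inequalities (D1) and (D2) give a lower bound for $\Xi\,\mathcal I$ that is affine in $y$. We have just shown that it is positive at $y=0$. At $y=1$ it is at least

$$\frac{\xi\,\Xi}{2(2-\xi)(3-\xi)}+2+\frac2{1+\xi}+\frac2{2+\xi}-\frac{(5+\xi)\,\Xi}{2(3+\xi)(4+\xi)}-\frac25-\frac8{5\xi}.$$

The first term is at least $\xi/2$, and the fifth is at least $-(1+\xi)/2$. The sum is therefore at least

$$\frac{11}{10}+\frac1\xi\Big(\frac{2\xi}{1+\xi}+\frac{2\xi}{2+\xi}-\frac85\Big)\ge\frac{11}{10}-\frac8{15\xi}\ge\frac1{30}.$$

*The range $y\ge1$.* The function $\gamma_m$ is convex in $m$. Extending the chords through its values at $m=0,-1,-2,-3$ gives $\gamma_m\ge1-w^2/3$ for every real $m$. The worst case is $-2\le m\le-1$, where the coefficient of $-w^2$ is $\min(|m|/5,(m+3)/4)\le1/3$. Consequently

$$\Phi\ge(2-w^2-w^3)(1-w^2/3)\ge2(1-w).$$

Combining the first of these bounds with $\chi\ge(1+w)^2(1-w^2/4)$ gives

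$$\Phi-2+w(\chi-1)\ge\frac{w^2(1-w)(4+w-w^2)}{12}\ge0,$$

so $\mathcal I_1\ge0$. The second bound and (D1) give

$$\mathcal I_2-\mathcal I_3\ge\frac15\int_0^1(1-w)\,w^{\xi-1}(6-8w)\,dw=\frac{12-2\xi}{5\xi\,\Xi}>0 .$$

This proves (17).
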